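# Limiting pressure and collapse of the breathing mode in the super fermionic Tonks-Girardeau gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a one-dimensional $p$-wave Fermi gas with a finite effective range in a harmonic trap of frequency $\omega$. We prove that its Yang-Yang thermodynamics ends, at every temperature, at a finite chemical potential and pressure, where the density diverges. As the trap is filled, every hydrodynamic mode therefore collapses onto the dipole frequency, according to an exact asymptotic law. The infimum of the squared breathing frequency is $\omega^2$, half the lowest value reported by Chen, Liu and Hu. The collapse persists in generalized hydrodynamics and is missed by the usual sum rule. At zero temperature and large effective range, the frequency jumps from $2\omega$ to $\omega$ at the super fermionic Tonks-Girardeau threshold, with an explicit cube-root correction. Deep in that regime, the bimodal density profile becomes a sharp condensation transition at $T_c=T_F/\ln2$.

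---

The Bethe ansatz gives the equation of state of a one-dimensional (1D) Bose gas at any coupling and temperature [1,2]. Spin-polarized fermions with a zero-range $p$-wave attraction are dual to this gas [3], but an effective range breaks the duality. Imambekov, Lukyanov, Glazman and Gritsev [4] solved the resulting model and identified a super fermionic Tonks-Girardeau (super-fTG) regime. They estimated its threshold, noted its large compressibility, and found numerically that the squared breathing frequency $\omega_b^2$ falls below $3\omega^2$. Chen, Liu and Hu [5] mapped the regime at finite temperature, using numerical Yang-Yang thermodynamics and a sum rule. They reported bimodal profiles and a sudden drop of $\omega_b^2$, to values as low as $2\omega^2$.

Later work has treated the gas near resonance [6], the breathing shift at second virial order [7], and transport in the uniform gas [8]. To our knowledge, it has not been determined how far the frequency can fall, or whether the drop and the bimodality ever become sharp.

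In this Letter we answer these questions. We keep the framework of Refs. [4,5]: the Bethe ansatz equation of state, the local density approximation (LDA) and Euler hydrodynamics. We treat the mode equation itself in place of the sum rule. The table lists the results in the variables of Ref. [5], defined below, with $\kappa=\gamma_1\gamma_2/(4\pi^2)$.

| Limit | Result |
|---|---|
| $T_F\to\infty$; interaction and $T\ge0$ fixed | $\omega_j^2/\omega^2-1\simeq(j\pi Z_c/T_F)^2$ for each mode $j$ |
| $\gamma_2\to0$; $T=0$, $\kappa>1$ | $\omega_b^2/\omega^2\to4$ |
| $\gamma_2\to0$; $T=0$, $\kappa<1$ | $\omega_b^2/\omega^2-1\simeq\kappa^{-1/2}[12(1-\kappa)\gamma_2/\pi^4]^{1/3}$ |
| $\gamma_2,\kappa\to0$; $T/T_F>0$ fixed | Core fraction $1-T/T_c$ below $T_c=T_F/\ln2$ |

Here $Z_c$ is the acoustic impedance at infinite density, and $a\simeq b$ means $a/b\to1$.

The underlying mechanism is a turning point of the Yang-Yang equation. Such singularities were found numerically in relativistic thermodynamic Bethe ansatz equations with similar kernels [9]. Our existence proof adapts the monotone and continuation methods for convex nonlinear problems [10].

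***Yang-Yang equations of the $p$-wave gas.*** — We set $\hbar=m=k_B=1$. The 1D scattering length is $-\ell<0$ and the effective range is $\xi>0$. The kernel of Refs. [4,5], divided by $2\pi$, is

$$
K(k)=\frac{\ell}{\pi}\,\frac{1+\ell\xi k^2}{(1-\ell\xi k^2)^2+\ell^2k^2}=\frac1\pi\sum_\pm\frac{c_\pm}{k^2+c_\pm^2},\tag{1}
$$

where $c_++c_-=1/\xi$ and $c_+c_-=k_0^2\equiv1/(\ell\xi)$. It lies between two positive multiples of $1/(1+k^2)$. Its Fourier transform is $e^{-c_+|y|}+e^{-c_-|y|}$, so $\int K\,dk=2$, twice the Bose gas value.

Let $g(\phi)=T\ln(1+e^{\phi/T})$, where $-\phi$ is the pseudoenergy, and let $\vartheta=g'(\phi)$. The thermodynamic equations are

$$
\phi=\mu-\frac{k^2}{2}+K*g(\phi),\qquad \zeta=1+\mathsf K\zeta,\qquad \mathsf Kh\equiv K*(\vartheta h).\tag{2}
$$

The pressure is $P=\int g\,dk/2\pi$ and the density is $n=1/v=\int\vartheta\zeta\,dk/2\pi$. We call a solution *physical* if its root density $\vartheta\zeta/2\pi$ is positive and integrable.

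By $T=0$ we mean the state used in Ref. [4], in which $\vartheta$ is the indicator of one Fermi sea $[-Q,Q]$. We neither use nor claim that this is the $T\to0$ limit of Eq. (2) at all couplings. The standard dressed-charge relations for this state are [11]

$$
Q'(n)=\frac{\pi}{\zeta(Q)^2},\qquad \mu'(n)=nQ'(n)^2.\tag{3}
$$

***Hydrodynamics in the trap.*** — The LDA sets $\mu(x)=\mu_0-\omega^2x^2/2$, with $\int n\,dx=N$. As in Ref. [5], we define

$$
T_F=N\omega,\qquad n_F=\frac{\sqrt{2T_F}}{\pi},\qquad\gamma_1=\frac1{n_F\ell},\qquad\gamma_2=\frac1{n_F\xi},
$$

so that $\kappa=k_0^2/(8T_F)$.

The impedance $Z$ is the density times the sound speed: $Z^2=-\partial P/\partial v$ at fixed entropy per particle. We label fluid elements by $q=\int_0^xn\,dx$, with $|q|<N/2$. The mode equation of Ref. [5] then reads $-(Z^2u_q)_q=\lambda u$, where $u$ is the displacement. Its eigenvalues $\lambda_j=\omega_j^2-\omega^2$ are the min-max values of

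$$
\frac{\int Z^2u_q^2\,dq}{\int u^2\,dq}.\tag{4}
$$

The dipole mode has $\lambda_0=0$. The breathing mode $\omega_b=\omega_1$ is the lowest odd mode. The sum rule of Ref. [5] is the upper bound obtained from $u=x$:

$$
\omega_{\rm SR}^2=\omega^2+\frac{\int vZ^2dx}{\int nx^2dx}=\omega^2\left(1+\frac{\int vZ^2dx}{\int P\,dx}\right).\tag{5}
$$

The second form uses $P_x=-\omega^2xn$.

Rescaling $x$ and $q$ shows that $\omega_j/\omega$ depends on $N$ and $\omega$ only through $T_F$. In all proofs we therefore set $\omega=1$ and $N=T_F$.

***Sound speed and limiting pressure in free space.*** — We first determine the range of the uniform equation of state.

**Theorem 1.** *For any $\ell,\xi>0$ and $T\ge0$ there is a finite $\mu_c$ such that a physical solution exists exactly for $\mu<\mu_c$ (for $0<\mu<\mu_c$ if $T=0$). It is unique. As $\mu\uparrow\mu_c$, the pressure tends to a finite $P_c$, and*

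$$
P_c-P\simeq\frac{A^2}{n},\qquad n\simeq\frac{A}{\sqrt{2(\mu_c-\mu)}},\qquad Z\to Z_c,\tag{6}
$$

*with $0<A\le Z_c<\infty$. Moreover, $Z$ is positive and continuous on $0<P\le P_c$, and $P/Z$ is bounded there.*

The first relation is the equation of state of a Chaplygin gas. The sound speed vanishes as $Z_c/n$.

*Proof for $T>0$.*

(i) *Decay.* Finiteness of $K*g(\phi)$ means $\int g(\phi)\,dk/(1+k^2)<\infty$. Since $K(k-k')(1+k'^2)\le C(1+k^2)$, dominated convergence gives $K*g(\phi)=o(k^2)$. Hence $g(\phi)\le Te^{\phi/T}$ has Gaussian decay. So every solution has $\phi+k^2/2$ in the space $C_b$ of bounded continuous functions.

(ii) *A priori bounds.* Let $\psi=e^{-|k|/R}$, with $R$ such that $\Lambda=\int K\psi\,dk>1$. Then $K*\psi\ge\Lambda\psi$. For $0<a\le1$ we have $g(\phi)\ge a\phi+TS(a)$, where $S(a)=-a\ln a-(1-a)\ln(1-a)$. Inserting Eq. (2) and integrating against $\psi$ gives

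$$
\int g(\phi)\,(aK*\psi-\psi)\,dk\le2R\,[a(R^2-\mu)-TS(a)].
$$

Take first $a=1/\Lambda$. Then take $a=1$ and use $K*\psi-\psi\ge(1-1/\Lambda)K*\psi\ge c/(1+k^2)$. We obtain

$$
\mu\le R^2-T\Lambda S(1/\Lambda),\qquad\int\frac{g(\phi)}{1+k^2}\,dk\le C(R^2-\mu).\tag{7}
$$

(iii) *Existence.* Iterating Eq. (2) from $\mu-k^2/2$ gives an increasing sequence that stays below every supersolution. If a supersolution exists, the sequence converges to the minimal solution. For very negative $\mu$, the function $\mu+T-k^2/2$ is a supersolution. A solution at $\mu$ is also a supersolution at any smaller $\mu$.

Minimal solutions thus exist on a half-line and increase with $\mu$. By Eq. (7), the endpoint $\mu_c$ is finite and their monotone limit $\phi_c$ solves Eq. (2) at $\mu_c$. The convergence is uniform, by (i) and dominated convergence.

(iv) *Uniqueness.* The operator $\mathsf K$ is compact on $C_b$. Its nonzero spectrum is that of the symmetric, strictly positive kernel $\sqrt\vartheta K\sqrt\vartheta$. By the Perron-Frobenius theorem, its spectral radius $r$ is a simple eigenvalue. The eigenfunction $e$ is positive, and $\vartheta e$ is the left eigenfunction.

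For the minimal solution at $\mu<\mu_c$, convexity of $g$ gives

$$
\phi_c-\phi\ge\mu_c-\mu+\mathsf K(\phi_c-\phi).
$$

Integrating against $\vartheta e$ yields $r<1$. Hence $\zeta=\sum_j\mathsf K^j1>0$, and the solution is physical.

Conversely, let $\tilde\phi$ be physical. Integrating its equation for $\zeta$ against the left eigenfunction gives $\tilde r<1$. By convexity, $0\le\tilde\phi-\phi\le\tilde{\mathsf K}(\tilde\phi-\phi)$, so $\tilde\phi=\phi$.

A solution with $r<1$ continues to larger $\mu$ by the implicit function theorem. There is therefore no physical solution at $\mu_c$, and by continuity $\phi_c$ has $r=1$.

(v) *The turning point.* Now prescribe $P$ and regard $\mu$ as unknown. The linearized map

$$
(\delta\phi,\delta\mu)\mapsto\Big((1-\mathsf K)\delta\phi-\delta\mu,\ \int\vartheta\,\delta\phi\,dk\Big)
$$

is Fredholm of index zero. It is injective for $r<1$, since $\int\vartheta\zeta\,dk>0$. For $r=1$, pairing the first component with $\vartheta e$ shows that a null vector has $\delta\mu=0$. Then $\delta\phi\propto e$, and the second component forces $\delta\phi=0$.

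Thus $\phi$ and $\mu$ are smooth in $(P,T)$ up to and including $P_c$. The function $\chi=\partial_P\phi$ obeys

$$
\chi=v+\mathsf K\chi,\qquad\int\vartheta\chi\,dk=2\pi,\qquad v=\partial_P\mu.\tag{8}
$$

Below $P_c$ we have $\chi=\zeta/n$. At $P_c$ we have $v=0$ and $\chi\propto e$. In both cases $\chi>0$.

Define

$$
\eta=\partial_T\phi-\frac{\phi}{T},\qquad\langle a,b\rangle=\int g''(\phi)\,\chi\,ab\,\frac{dk}{2\pi}.
$$

Along a straight line in the $(P,T)$ plane,

$$
d^2g=\vartheta\,d^2\phi+g''(\chi\,dP+\eta\,dT)^2,\qquad d^2\phi=d^2\mu+K*d^2g,\qquad\int d^2g\,dk=0.
$$

Integrate the first identity against $\chi$ and use the other two with Eq. (8). The terms containing $d^2g$ cancel, leaving

$$
d^2\mu=-\langle\chi\,dP+\eta\,dT,\ \chi\,dP+\eta\,dT\rangle.
$$

Since the entropy per particle is $-\partial_T\mu$, it follows that

$$
-\Big(\frac{\partial v}{\partial P}\Big)_T=\langle\chi,\chi\rangle,\qquad\frac1{Z^2}=\langle\chi,\chi\rangle-\frac{\langle\chi,\eta\rangle^2}{\langle\eta,\eta\rangle}.\tag{9}
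$$

The last expression is strictly positive, because $\chi$ is bounded while $\eta$ grows as $k^2/2T$. At $P_c$, Eq. (9) gives $A^{-2}=\langle\chi,\chi\rangle$ and the value of $Z_c$. Equation (6) follows from $d\mu=v\,dP$.

Finally, $\mathsf K\to0$ as $\mu\to-\infty$, and the gas becomes ideal and classical. There $P\simeq nT$ and $Z^2\simeq3n^2T$, so $P/Z$ is bounded.

*Proof for $T=0$.* The spectral radius $r(Q)$ increases continuously and strictly from $0$ to $2$. A positive $\zeta$ exists exactly for $Q<Q_c$, where $r(Q_c)=1$. As $Q\uparrow Q_c$, the leading eigenfunction $\chi$, normalized by $\int\chi\,dk=2\pi$, dominates $\zeta$. So $n\to\infty$ and $\zeta/n\to\chi$. By Eq. (3),

$$
Z=n^2Q'(n)\to\frac{\pi}{\chi(Q_c)^2}=Z_c=A.
$$

Integrating $dP=-Z^2dv$ and $d\mu=v\,dP$ gives Eq. (6). At low density $Q'\to\pi$, so $P/Z\to0$. ∎

***Density profile at $T\ne0$.*** — The limiting chemical potential caps the number of atoms outside the trap center. Deep in the super-fTG regime this produces a sharp transition.

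**Theorem 2.** *Fix $T>0$, $N$ and $\omega$, and let $\gamma_2\to0$ and $\kappa\to0$ in any manner. The density converges weakly to a regular cloud plus a point core at $x=0$. The core contains the fraction*

$$
\max\{0,\,1-T/T_c\},\qquad T_c=T_F/\ln2.\tag{10}
$$

*For $T\le T_c$ the regular cloud is*

$$
n(x)=\int\frac{dk}{4\pi}\left\{\left[1-e^{-(k^2+\omega^2x^2)/2T}\right]^{-1/2}-1\right\}.\tag{11}
$$

*Proof.* Here $c_\pm\to0$, so $K/2$ is an approximate identity. The limiting equation is $\phi=\mu-k^2/2+2g(\phi)$. With $Y=e^{g/T}$ and $z=e^{(\mu-k^2/2)/T}$, it reads $Y=1+zY^2$. Its minimal solution is

$$
g=f_\mu(k)\equiv T\ln\frac{2}{1+\sqrt{1-4z}},\qquad\mu\le\mu_\infty\equiv-T\ln4.
$$

Let $P_\infty=\int f_\mu\,dk/2\pi$.

The functions $f_\mu$ are uniformly bounded and uniformly equicontinuous. For any $\delta>0$ we therefore eventually have $K*f_\mu\le2f_\mu+\delta$ for all $\mu\le\mu_\infty$. The limiting solution at $\mu+\delta$ is then a supersolution of Eq. (2) at $\mu$. Hence

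$$
\mu_c\ge\mu_\infty-\delta,\qquad P(\mu)\le P_\infty(\mu+\delta)\quad(\mu\le\mu_\infty-\delta).
$$

Conversely, each iterate of Eq. (2) converges to the corresponding limiting iterate, so $\liminf P\ge P_\infty$. In Eq. (7), $\Lambda\to2$ for every $R>0$, so $\limsup\mu_c\le R^2-T\ln4$. Thus $\mu_c\to\mu_\infty$, and $P\to P_\infty$ below $\mu_\infty$.

Since $P$ is convex in $\mu$, the density converges locally uniformly to $P_\infty'$ on $\mu<\mu_\infty$. It is dominated by $P_\infty(\mu+2\delta)/\delta$ for $\mu\le\mu_\infty-2\delta$.

Pass to a subsequence with $\mu_0\to\bar\mu\in[-\infty,\mu_\infty]$. Integration over $(k^2+x^2)/2$ gives

$$
\int P'_\infty(\bar\mu-x^2/2)\,dx=f_{\bar\mu}(0)\le T\ln2,
$$

with equality only at $\bar\mu=\mu_\infty$.

If $\bar\mu<\mu_\infty$, dominated convergence applies on the whole line, and $N=f_{\bar\mu}(0)<T\ln2$. If $\bar\mu=\mu_\infty$, it applies outside every neighborhood of $x=0$. Then $N\ge T\ln2$, and the other $N-T\ln2$ atoms concentrate at the origin.

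These alternatives determine $\bar\mu$ uniquely and prove Eq. (10). Equation (11) follows from $\partial_\mu f_\mu=[(1-4z)^{-1/2}-1]/2$. ∎

At $T=0.1T_F$ the limiting core holds 93% of the atoms. The transition is a condensation in position space, and we make no claim about phase coherence. The limiting equation is that of exclusion statistics [12] with parameter $-1$. Delta kernels have been used before as toy models of turning points [13].

***Breathing mode in a strongly filled trap.*** — By Theorem 1, the dense part of the cloud is a uniform string in the coordinate $q$. Adding atoms lengthens this string without stiffening it.

**Theorem 3.** *Fix $\ell,\xi>0$, $T\ge0$ and $j\ge1$. As $T_F\to\infty$,*

$$
\frac{\omega_j^2}{\omega^2}-1\simeq\left(\frac{j\pi Z_c}{T_F}\right)^2.\tag{12}
$$

*In the same limit, $\omega_{\rm SR}/\omega$ tends to a constant strictly larger than one.*

*Proof.* Near the center, Eq. (6) gives $n\simeq A/\sqrt{x^2+b^2}$, where $b^2=2(\mu_c-\mu_0)$. Hence $N\to\infty$ corresponds to $\mu_0\uparrow\mu_c$, with $N\simeq2A\ln(1/b)$.

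Given $\delta>0$, choose $\mu_*<\mu_c$ such that $|Z/Z_c-1|<\delta$ for $\mu\ge\mu_*$. Call the region $|x|<x_*=\sqrt{2(\mu_0-\mu_*)}$ the core, and the rest the wings. For large $N$, $x_*$ is bounded away from zero. Each wing holds at most $\int_0^\infty n(\mu_*-y^2/2)\,dy$ atoms. The core therefore has length $N'=N-O(1)$ in $q$.

Let $w$ vanish at $x_*$. On the right wing $n\le-P_x/x_*$, so integration by parts gives $\int w^2dq\le(2/x_*)\int P|ww_q|\,dq$. By the Cauchy-Schwarz inequality,

$$
\int_{\rm wing}w^2dq\le\frac4{x_*^2}\,\sup_{\rm wing}\frac{P^2}{Z^2}\int_{\rm wing}Z^2w_q^2\,dq.\tag{13}
$$

The constant is bounded uniformly in $N$, by Theorem 1. It tends to zero if $x_*$ is moved to the edge of the cloud, which also shows that the spectrum is discrete.

For the upper bound, insert in Eq. (4) the first $j+1$ Neumann cosines of the core, extended as constants over the wings. This gives

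$$
\lambda_j\le(1+\delta)^2(j\pi Z_c/N')^2.
$$

For the lower bound, take a normalized $u$ in the span of the first $j+1$ eigenfunctions. By the upper bound, $\int Z^2u_q^2\,dq=O(N^{-2})$. Therefore

$$
u(\pm x_*)^2\le\frac2{N'}+2N'\int_{\rm core}u_q^2\,dq=O(N^{-1}).
$$

Equation (13), applied to $u-u(\pm x_*)$, shows that the wings contribute $O(N^{-1})$ to $\int u^2dq$. The restrictions to the core thus form a space of dimension $j+1$, on which the quotient (4) is at most $\lambda_j[1+O(N^{-1})]$. The min-max principle on the core gives

$$
(1-\delta)^2(j\pi Z_c/N')^2\le\lambda_j[1+O(N^{-1})].
$$

Since $\delta$ is arbitrary, Eq. (12) follows.

In Eq. (5), the integrands $vZ^2$ and $nx^2$ are bounded uniformly in $N$, with Gaussian or compactly supported tails. Both integrals therefore have finite positive limits. ∎

The sum rule fails because $u=x$ hardly moves the narrow core, which contains almost all the atoms.

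***Generalized hydrodynamics.*** — At $T>0$ an integrable gas need not thermalize locally, and generalized hydrodynamics (GHD) then replaces the conventional equations [14]. The collapse survives this change.

Perturb the local state by $\phi\to\phi+\sigma(x,k,t)$. We use three standard facts of linearized Euler-scale GHD [14]:

1. The number and momentum balance equations hold.
2. The density and momentum current vary by $\delta n=n^2\langle\chi,\sigma\rangle$ and $\delta\Pi=\langle(\partial_k\phi)^2/\chi,\sigma\rangle$.
3. The second variation of the grand potential, $\mathcal E=\int\langle\sigma,\sigma\rangle\,dq$, is conserved.

Give the equilibrium cloud the initial velocity $\alpha w(q)$, where $w=\sqrt{2/N}\sin(\pi q/N)$. Then $\mathcal E=\alpha^2$, twice the injected kinetic energy. With $\delta n=-(nu)_x$, momentum balance reads

$$
u_{tt}+u=-\partial_q(\delta\Pi-xnu).
$$

The amplitude $U=\int wu\,dq$ therefore obeys

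$$
\ddot U+U=\int w_q\,(\delta\Pi-xnu)\,dq.\tag{14}
$$

Since $\partial_\mu n=n^3\langle\chi,\chi\rangle$, the Cauchy-Schwarz inequality and an integration by parts give

$$
\mathcal E\ge\int\frac{(\delta n)^2}{\partial_\mu n}\,dx=\int\Big(u^2+\frac{u_q^2}{\langle\chi,\chi\rangle}\Big)dq\ge\int u^2dq.
$$

Also $\int w_q^2\,dq=\pi^2/N^2$. The right side of Eq. (14) is thus at most $\pi Z_*|\alpha|/N$ in magnitude, where

$$
Z_*=\sup_{\mu<\mu_c}\left[\int\frac{g''(\partial_k\phi)^4}{\chi}\frac{dk}{2\pi}\right]^{1/2}+\sup_{\mu<\mu_c}n\sqrt{2(\mu_c-\mu)}.
$$

The second supremum is finite by Eq. (6). For the first, $g''$ has a uniform Gaussian bound and $\partial_k\phi+k$ is uniformly bounded. Equation (8) gives $\chi\ge v$ away from $P_c$ and $\chi\ge c/(1+k^2)$ near it. So $Z_*$ is finite and independent of $N$.

Solving Eq. (14) and restoring $\omega$, we obtain

$$
\left|\frac{\dot U(t)}{\alpha}-\cos\omega t\right|\le\frac{\pi Z_*}{T_F}\,\omega t.\tag{15}
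$$

This compressional motion therefore oscillates at the dipole frequency for a number of periods that grows linearly with $T_F$.

***Breathing mode at large effective range.*** — We now resolve the sudden drop at $T=0$.

**Theorem 4.** *At $T=0$ one always has $\omega<\omega_b<2\omega$. Fix $\kappa>0$ and let $\gamma_2\to0$. If $\kappa>1$, then $\omega_b\to2\omega$. If $\kappa<1$, a fraction $1-\kappa$ of the atoms collects in a shrinking core, and*

$$
\frac{\omega_b^2}{\omega^2}-1\simeq\frac1{\sqrt\kappa}\left[\frac{12(1-\kappa)\gamma_2}{\pi^4}\right]^{1/3}.\tag{16}
$$

*In both cases $\omega_{\rm SR}\to2\omega$.*

*Proof.*

(i) *General bounds.* Write the Neumann series for $\zeta(Q)$ in the variables $Q-k\in[0,2Q]$. Each term is the integral of a fixed positive function over a growing domain. So $\zeta(Q)$ increases with $Q$, and $Q(n)$ is strictly concave with $Q'\le\pi$. From $P=\int_0^nn^2Q'^2dn$ and $vZ^2=n^3Q'^2$ we find

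$$
3(Q'/\pi)^2\le vZ^2/P<3.\tag{17}
$$

Equation (5) gives $\omega_b<2\omega$. The discreteness of the spectrum gives $\omega_b>\omega$.

(ii) *The Fermi sea near resonance.* Fix $N$ and $k_0$, and let $\Gamma=1/(2\xi)\to0$. With $k_1=\sqrt{k_0^2-\Gamma^2}$,

$$
K(k)=L(k-k_1)+L(k+k_1),\qquad L(k)=\frac{\Gamma}{\pi(k^2+\Gamma^2)}.
$$

Write $Q=k_1/2+\Delta$, $\epsilon=\Gamma^{1/3}$ and $n_r=k_0/2\pi$.

For $\Delta<0$, the sup-norm of $\mathsf K$ is at most $\Gamma/(\pi|\Delta|)$. So $\zeta\to1$ uniformly when $-\Delta\gg\Gamma$, and the gas is asymptotically ideal below $n_r$.

For $\Delta=s\epsilon$ with $s>0$ fixed, we claim that $Q<Q_c$ and

$$
n\simeq\frac{\Delta^2}{2\Gamma}.\tag{18}
$$

We compare $\zeta$ with semicircles $h_a(p)=(a^2-p^2)_+^{1/2}$, familiar from the weakly coupled Bose gas [1]. The Poisson formula gives

$$
(L*h_a)(p)=\operatorname{Re}\sqrt{a^2-(p+i\Gamma)^2}-\Gamma\ \ge\ h_a(p)-\Gamma.\tag{19}
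$$

The two sides differ by $O(\Gamma^2/a)$ when $|p|/a$ stays below a fixed number less than one.

Fix $\delta>0$ and put $a=(1+2\delta)\Delta$. Within the sea, define two bands by $|k\mp k_1/2|<(1+\delta)\Delta$. Let

$$
W=\frac{1+\delta}{\Gamma}\,h_a(k\mp k_1/2)\ \text{ on the bands},\qquad W=D\equiv1+\frac{2(1+\delta)(1+2\delta)}{\pi\delta}\ \text{ between them}.
$$

Between the bands, the points $k\pm k_1$ lie at least $\delta\Delta$ outside the sea. Hence $\mathsf KW\le2\Gamma\sup W/(\pi\delta\Delta)=D-1$ there, for small $\Gamma$.

On a band, $\mathsf KW$ has three contributions:

- The resonant Lorentzian acting on the opposite band gives at most $W-(1+\delta)+o(1)$, by Eq. (19).
- The same Lorentzian acting between the bands gives at most $D\Gamma/(\pi\delta\Delta)=o(1)$.
- All other terms have $L=O(\Gamma)$ and give $O(\Gamma\int W\,dk)=o(1)$.

Thus $1+\mathsf KW\le W$ for small $\Gamma$, which implies $Q<Q_c$ and $\zeta\le W$.

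Conversely, $W_-=\sum_\pm h_\Delta(k\mp k_1/2)/\Gamma$ satisfies $W_-\le1+\mathsf KW_-$ by Eq. (19). So $\zeta\ge W_-$. Integrating both bounds and letting $\delta\to0$ proves Eq. (18).

(iii) *The equation of state.* Since $Q(n)$ is increasing, step (ii) gives $\Delta(n)=o(\epsilon)$ for fixed $n>n_r$. It also gives $\Delta(y/\epsilon)/\epsilon\to\sqrt{2y}$ for $y>0$. By concavity this limit may be differentiated. Equation (3) then yields $\mu'(y/\epsilon)\simeq\Gamma/2$, locally uniformly in $y>0$.

To control small $y$, fix $n_r<n_1<n_2$. For $n\ge n_2$, concavity gives $nQ'(n)\le C[Q(n)-Q(n_1)]$. Integrating $d\mu=nQ'\,dQ$ bounds $\mu(y/\epsilon)-\mu(n_2)$ by $C\epsilon^2[y+o(1)]$. Consequently, for every fixed $n_2>n_r$,

$$
\mu(y/\epsilon)-\mu(n_2)=\epsilon^2\,[y/2+o(1)].\tag{20}
$$

Using also $0\le\mu'\le\pi^2n$, we have $\mu(n)\to\pi^2\min(n,n_r)^2/2$ at fixed $n$.

(iv) *The trapped cloud.* If the central density is $n_0$, the density equals $n$ at the position $x(n)=\sqrt{2[\mu(n_0)-\mu(n)]}$. Thus $N=2\int_0^{n_0}x(n)\,dn$. An ideal cloud with $n_0=n_r$ contains $k_0^2/8=\kappa N$ atoms.

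Let $\kappa>1$. Then $n_0$ tends to a limit below $n_r$, so $Q'\to\pi$ uniformly in the cloud. An odd $u$ satisfies $u(x)^2\le x\int_0^xu_x^2\,dx$, and hence $\int nu^2dx\le\int Pu_x^2\,dx$. So $\lambda_1\ge\inf(vZ^2/P)$, and Eq. (17) gives $\lambda_1\to3$.

Let $\kappa<1$. By Eq. (20), a cloud with $n_0=y_0/\epsilon$ contains $\kappa N+\frac43y_0^{3/2}+o(1)$ atoms. By monotonicity, the actual cloud has $\epsilon n_0\to y_0$, where $\frac43y_0^{3/2}=(1-\kappa)N$. For every fixed $n>n_r$ we then have

$$
x(n)\simeq x_c\equiv\epsilon\sqrt{y_0}=\left[\tfrac34\Gamma(1-\kappa)N\right]^{1/3}.\tag{21}
$$

The number $M=N/2-q$ of atoms to the right of this point tends to $\kappa N/2$.

(v) *The frequency for $\kappa<1$.* On the right half of the cloud, $dP=-x\,dq=-Z^2dv$. Define

$$
\mathcal C=\int_0^q\frac{dq}{Z^2}=\int_{v_0}^v\frac{dv}{x},\qquad v_0=1/n_0.
$$

For any $v_1>v_0$,

$$
M(v_1)\,\mathcal C(v_1)\le\frac1{\lambda_1}\le\int_{v_0}^\infty\frac{M\,dv}{x}.\tag{22}
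$$

The left inequality comes from the odd extension of the trial function $\min\{\mathcal C,\mathcal C(v_1)\}$. The right one follows by integrating $u(q)^2\le\mathcal C(q)\int_0^{N/2}Z^2u_q^2\,dq$ over $q$.

For fixed $v_1<1/n_r$, the left side of Eq. (22) is at least $[1+o(1)]\,\kappa Nv_1/(2x_c)$. For the right side, fix $v_2>1/n_r$ and split the integral into three ranges:

- On $v_0<v<2v_0$ we have $x^2\simeq\Gamma(n_0-n)$. The contribution is $O(v_0/x_c)=O(1)$.
- On $2v_0<v<v_2$ we eventually have $x\ge x_c/2$. The bounded function $Mx_c/x$ tends to $\kappa N/2$ for $v<1/n_r$ and to zero for $v>1/n_r$. The contribution is $[1+o(1)]\,\kappa N/(2n_rx_c)$.
- On $v>v_2$, $x$ is bounded away from zero and $M\le P/x\le\pi^2/(3v^3x)$. The contribution is $O(1)$.

Letting $v_1\uparrow1/n_r$ gives

$$
\lambda_1\simeq\frac{2n_rx_c}{\kappa N}.
$$

Substituting $n_r=\sqrt\kappa\,n_F$, $\Gamma=\gamma_2n_F/2$ and $n_F^2=2N/\pi^2$ yields Eq. (16).

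(vi) *The sum rule.* For either sign of $\kappa-1$, the cloud radius and the central pressure $\int_0^\infty xn\,dx$ stay bounded. At every $x\ne0$ inside the cloud the limiting density is below $n_r$, so $vZ^2/P\to3$. Equations (5) and (17) and dominated convergence give $\omega_{\rm SR}\to2\omega$. ∎

Both bounds $\omega<\omega_b<2\omega$ are therefore sharp. Physically, the core takes up atoms at almost constant pressure. The two wings then oscillate against each other, each at the bare trap frequency.

For the $^6$Li value $\gamma_2=0.14$ of Ref. [5] and $\kappa=1/2$, the leading term in Eq. (16) gives $\omega_b^2\approx1.3\,\omega^2$. We have not bounded the remainder at this $\gamma_2$.

***Summary.*** — Any positive effective range gives the 1D $p$-wave Fermi gas a limiting chemical potential and pressure. As a result, the infimum of the breathing frequency is the trap frequency, at every fixed temperature and interaction. The sudden drop becomes a jump from $2\omega$ to $\omega$ at $\kappa=1$ when $T=0$ and $\gamma_2\to0$. The bimodal profile becomes a condensation transition at $T_F/\ln2$ when $\gamma_2,\kappa\to0$.

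These results have three limits of scope:

- Theorem 3 holds $T$ fixed, so $T/T_F\to0$. We have not determined the frequency at fixed $T/T_F>0$, and we do not test the numerical values of Ref. [5] at $T=0.1T_F$.
- The LDA is taken before all other limits. In a finite cloud, we expect the collapse to stop once the core shrinks to the oscillator length.
- The theorems concern the integrable model of Refs. [4,5]. A two-channel description of the resonance is not integrable [15], and its dense core may behave differently.

---

**References**

[1] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[2] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).

[3] T. Cheon and T. Shigehara, Phys. Rev. Lett. **82**, 2536 (1999).

[4] A. Imambekov, A. A. Lukyanov, L. I. Glazman, and V. Gritsev, Phys. Rev. Lett. **104**, 040402 (2010), arXiv:0910.2269.

[5] X.-L. Chen, X.-J. Liu, and H. Hu, arXiv:1607.05908.

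[6] L. Pan, S. Chen, and X. Cui, arXiv:1801.05902.

[7] J. Maki, arXiv:2110.05725.

[8] X. Yin and Y. Su, Acta Phys. Sin. **75**, 200317 (2026), arXiv:2612.49857.

[9] G. Mussardo and P. Simon, arXiv:hep-th/9903072; G. Camilo, T. Fleury, M. Lencsés, S. Negro, and A. Zamolodchikov, arXiv:2106.11999; L. Córdova, S. Negro, and F. I. Schaposnik Massolo, arXiv:2110.14666.

[10] M. G. Crandall and P. H. Rabinowitz, Arch. Ration. Mech. Anal. **58**, 207 (1975).

[11] F. D. M. Haldane, Phys. Lett. A **81**, 153 (1981); V. E. Korepin, N. M. Bogoliubov, and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press, 1993), Chap. I.

[12] Y.-S. Wu, Phys. Rev. Lett. **73**, 922 (1994).

[13] C. Ahn, T. Franzini, and F. Ravanini, arXiv:2402.15794.

[14] B. Doyon and T. Yoshimura, SciPost Phys. **2**, 014 (2017); B. Doyon, J. Dubail, R. Konik, and T. Yoshimura, Phys. Rev. Lett. **119**, 195301 (2017); B. Doyon, SciPost Phys. Lect. Notes **18** (2020).

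[15] T. Kristensen and L. Pricoupenko, arXiv:1506.04169.
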